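\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\w}{\widetilde{w}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Dominance of word maps with constants]{Word maps, word maps with constants and a short proof of their dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gordeev, Kunyavski\u\i\ and Plotkin showed that a word map with general constants on a simple algebraic group is dominant if the word remains non-trivial when the constants are erased. Their argument relies on Borel's dominance theorem. We give a short proof of the whole statement, Borel's theorem included, in any characteristic. One induction on the rank reduces it to two elementary facts about matrices of size $2$ and $3$. Division algebras, the Tits alternative and the case-by-case search for subgroups of type $A$ are not needed. The same induction applies to words in which a single constant is substituted for a variable.
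\end{abstract}

\maketitle

\section*{Introduction}

{\it Word maps.} An element $w$ of the free group $F_m=\langle x_1,\dots,x_m\rangle$ can be evaluated on $m$-tuples of elements of a group $G$. This gives the word map $\w\colon G^m\to G$. Borel \cite{Bo} proved that $\w$ is dominant whenever $w\ne1$ and $G$ is a connected semisimple algebraic group.

The proofs known to us (\cite{Bo}, \cite{La}, \cite{KBKP}; see \cite[Section~5]{BGK} for an outline) have two stages. The first is an induction for $G=\SL_n$. The values of $w$ on $\SL_{n-1}$ account for the hypersurface of characteristic polynomials with root $1$, and one has to find a value outside it. Such a value comes from a division algebra of degree $n$, an idea going back to Deligne and Sullivan \cite{DS}. Larsen \cite{La} works over a global field and applies the Tits alternative, while \cite{KBKP} uses Amitsur's theorem on generic matrices. The second stage runs through the classification of simple groups and finds in each of them a semisimple subgroup of full rank with all factors of type $A$.

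\bigskip

{\it Word maps with constants.} For $w_1,\dots,w_{r+1}\in F_m$ and $\Sigma=(\sigma_1,\dots,\sigma_r)\in G^r$, the expression
$$
w_\Sigma=w_1\sigma_1w_2\sigma_2\cdots w_r\sigma_rw_{r+1}
$$
defines a map $\w_\Sigma\colon G^m\to G$. The dominance theorem of Gordeev, Kunyavski\u\i\ and Plotkin \cite[Theorem~1.1 and Corollary~1.4]{GKP1}, stated there for simple $G$ and $w_2,\dots,w_r\ne1$, has two parts:
\begin{itemize}
\item[(i)] $\dim\overline{\Imm\w_\Sigma}$ takes its largest value on a non-empty open set of tuples $\Sigma$;
\item[(ii)] if $w_1w_2\cdots w_{r+1}\ne1$, then $\w_\Sigma$ is dominant for all these $\Sigma$.
\end{itemize}
We prove both parts for all connected semisimple groups (Theorem~\ref{th:dim} and Corollary~\ref{cor:main}).

Part (i) is a semicontinuity statement, and Jacob and Rani \cite[Proposition~2.4]{JR} have recently written down a short proof of it. Part (ii) contains Borel's theorem as the case $r=0$, and this is where the difficulty lies. The shortest complete proof we know of consists of the argument of \cite{JR} together with one of the two-stage proofs above. We keep the former and replace the latter.

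\bigskip

{\it The method.} We apply the induction hypothesis to all the standard semisimple subgroups of corank one at once. Each of them contributes a hypersurface in the variety of semisimple conjugacy classes. The closure of the set of classes attained by $w$ is irreducible, so it is the whole variety as soon as two of these hypersurfaces differ. In $\SL_4$, for instance, the subgroups $\SL_3$ and $\SL_2\times\SL_2$ give the conditions ``some eigenvalue is $1$'' and ``some two eigenvalues have product $1$'', and nothing remains to be proved. The hypersurfaces all coincide only in types $A_1$ and $A_2$. The first case is settled by a leading coefficient, the second by unique factorization of polynomials. The only classification we use is the list of root systems of rank two.

The hypersurface induction itself is Borel's, and it is run along one chain of subgroups in \cite[Theorem~1.6]{GKP1}. Bou-Rabee and Larsen \cite{BL} adapted it to other finitely generated groups. As far as we recall, they also use block diagonal subgroups to pass from small rank to $\SL_n$, and we claim no priority for that idea in type $A$. Lemma~\ref{lem:2} is a classical computation, an algebraic form of ping-pong. Lemma~\ref{lem:3} replaces the Deligne--Sullivan step by an obstruction coming from scalar matrices, of a kind familiar from the theory of generic matrices and of moduli of vector bundles. Our contribution is the reduction, uniform in the type of $G$, that makes these two lemmas sufficient.

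The same reduction gives \cite[Theorem~1.6]{GKP1} under the weakest possible hypothesis (Theorem~\ref{th:one}). This is not needed for (i) and (ii). Further results on words with constants can be found in \cite{GKP2}, \cite{AS}, \cite{JR}.

\bigskip

{\it Notation and conventions.}

\medskip

The ground field $K$ is algebraically closed, of any characteristic, and varieties are identified with their sets of $K$-points. A bar denotes Zariski closure. For a word $w$, we write $|w|$ for the length of its cyclic reduction.

Throughout, $G$ is a connected semisimple group of rank $\ell$, with maximal torus $T$, Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_\ell$ and fundamental weights $\omega_1,\dots,\omega_\ell$. The root subgroups of the $\pm\alpha_j$ with $j\ne i$ generate a connected semisimple group $G_i$ of rank $\ell-1$. Its maximal torus $T_i\le T$ is generated by the images of the coroots $\alpha_j^\vee$, $j\neq i$.

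Besides the basic structure theory \cite{Hu}, we use two standard facts.

\begin{itemize}
\item[(Q)] (\cite[\S6]{St}.) The finite morphism $T\to T/W$, whose fibres are the $W$-orbits, extends to a morphism $\pi\colon G\to T/W$. Two elements have the same image under $\pi$ exactly when their semisimple parts are conjugate. If $t\in T$ is regular, that is, no root takes the value $1$ at $t$, then the fibre through $t$ is the conjugacy class of $t$. The conjugates of $T$ form a dense subset of $G$.

\item[(D)] (\cite[Chapter~I, \S8]{Mu}.) Let $f\colon X\to Y$ be a morphism of irreducible varieties. The local fibre dimension $\dim_xf^{-1}(f(x))$ takes its least value on an open subset of $X$, and this value is $\dim X-\dim\overline{f(X)}$.
\end{itemize}

\section{Word maps}

We begin with the case of no constants.

\begin{theorem}[Borel]\label{th:borel}
If $1\ne w\in F_m$, then $\w\colon G^m\to G$ is dominant.
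\end{theorem}

\begin{proof}
The first lemma isolates the two exceptional types, and the next two deal with them.

\begin{lemma}\label{lem:roots}
If $\ell\ge1$ and the tori $T_1,\dots,T_\ell$ are all $W$-conjugate, then $G$ is of type $A_1$ or $A_2$.
\end{lemma}

\begin{proof}
The characters of $T$ that are trivial on $T_i$ span the line $\Q\omega_i$. Hence every $\omega_i$ is a positive multiple of an element of one of the orbits $W\omega_1$, $W(-\omega_1)$. Each orbit has just one dominant element, and the $\omega_i$ are dominant and linearly independent. So $\ell\le2$. If $\ell=2$, the two orbits must differ, so $-1\notin W$. This excludes $A_1\times A_1$, $B_2$ and $G_2$.
\end{proof}

\begin{lemma}\label{lem:2}
There is a tuple $g(t)\in\SL_2(K[t,t^{-1}])^m$ such that, for every $1\neq w\in F_m$, the highest power of $t$ occurring in $\tr w(g(t))$ is $t^{|w|}$. In particular, $\tr\circ\,\w$ is not constant on $\SL_2^m$.
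\end{lemma}

\begin{proof}
Take $2m$ distinct lines $L_1^{\pm},\dots,L_m^{\pm}$ in $K^2$. Let $P_i^{\pm}$ be the projection onto $L_i^{\pm}$ along $L_i^{\mp}$, and put $g_i(t)=tP_i^++t^{-1}P_i^-$. Then
$$
g_i(t)^{\pm1}=tP_i^{\pm}+t^{-1}P_i^{\mp}.
$$
We may assume that $w=x_{i_1}^{\varepsilon_1}\cdots x_{i_q}^{\varepsilon_q}$, with $\varepsilon_j=\pm1$, is cyclically reduced. Write the rank one matrix $P_{i_j}^{\varepsilon_j}$ as a column $a_j$ times a row $b_j$. No power of $t$ above $t^q$ occurs in $\tr w(g(t))$, and the coefficient of $t^q$ is
$$
\tr(a_1b_1\cdots a_qb_q)=(b_1a_2)(b_2a_3)\cdots(b_qa_1).
$$
With indices taken modulo $q$, the equality $b_ja_{j+1}=0$ means that $L_{i_{j+1}}^{\varepsilon_{j+1}}=L_{i_j}^{-\varepsilon_j}$. This would be a cancellation in the cyclic word $w$, so the coefficient is non-zero.
\end{proof}

\begin{lemma}\label{lem:3}
If $1\ne w\in F_m$, then $\w\colon\SL_3^m\to\SL_3$ has a value without eigenvalue $1$.
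\end{lemma}

\begin{proof}
Suppose that all values have eigenvalue $1$. Substituting $\diag(t,t,t^{-2})$ for one variable and $1$ for the others, we see that every variable has exponent sum zero in $w$. Rescaling the arguments therefore does not change the value of $w$, so all values on $\GL_3^m$ have eigenvalue $1$ too.

Let $X=(X_1,\dots,X_m)$ be $3\times3$ matrices with independent indeterminate entries, and let $R$ be the polynomial ring over $K$ in these entries. Over the fraction field of $R$, the matrix $A=w(X)-1$ is singular. It is non-zero by Lemma~\ref{lem:2}, since $\SL_2\le\GL_3$. Hence either its kernel or its image is a line. This line is spanned by a vector $v(X)\in R^3$ whose coordinates have no common factor. By unique factorization, such a vector is unique up to a factor in $K^*$.

For $h\in\GL_3(K)$, the substitution $X\mapsto hXh^{-1}$ is an automorphism of $R$ which turns $A$ into $hAh^{-1}$. So $v(hXh^{-1})$ and $hv(X)$ span the same line, and neither has a common factor in its coordinates. Thus
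\begin{equation}\label{eq:chi}
h^{-1}v(hXh^{-1})=\chi(h)\,v(X)\qquad\text{with }\chi(h)\in K^*.
\end{equation}
Comparing one non-zero coefficient on the two sides shows that $\chi$ is a regular function on $\GL_3$. It has no zeros and $\det$ is irreducible, so $\chi=a\det^k$ for some $a\in K^*$ and $k\in\mathbb Z$. For the scalar matrix $h=c\cdot1$, equation \eqref{eq:chi} now reads $c^{-1}=ac^{3k}$. This cannot hold for all $c\in K^*$, because $3k\ne-1$.
\end{proof}

We prove the theorem by induction on $\ell$, the case $\ell=0$ being trivial. Dominance passes to quotient groups, so in types $A_1$ and $A_2$ we may assume that $G$ is $\SL_2$ or $\SL_3$. Consider the irreducible closed set
$$
Z=\overline{\pi(\Imm\w)}\subset T/W,
$$
and suppose that $Z\ne T/W$, so that $\dim Z\le\ell-1$.

By induction, $\overline{\Imm\w}$ contains every $G_i$. Hence $Z$ contains every $\pi(T_i)$. By (Q), these sets are closed and of dimension $\ell-1$, and so
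$$
Z=\pi(T_1)=\dots=\pi(T_\ell).
$$
Each $T_i$ is then covered by the finitely many $W$-conjugates of $T_1$. Being irreducible and of the same dimension, it is one of them. By Lemma~\ref{lem:roots}, $G$ is $\SL_2$ or $\SL_3$. In these groups all elements of $T_1$ have eigenvalue $1$, hence so do all values of $\w$. This contradicts Lemma~\ref{lem:2} in the first case (the trace would always be $2$) and Lemma~\ref{lem:3} in the second.

Thus $Z=T/W$, and the constructible set $\pi(\Imm\w)$ contains a dense open subset $V$ of $T/W$. As $\Imm\w$ is stable under conjugation, (Q) shows that it contains every regular $t\in T$ with $\pi(t)\in V$. These elements are dense in $T$, so their conjugates are dense in $G$.
\end{proof}

\section{Word maps with constants}

Let $w=w(x_1,\dots,x_m,y_1,\dots,y_r)\in F_{m+r}$. For $\Sigma\in G^r$, define $\w_\Sigma\colon G^m\to G$ by $\w_\Sigma(g)=w(g,\Sigma)$. The maps of the Introduction correspond to
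$$
w=w_1y_1w_2y_2\cdots w_ry_rw_{r+1}.
$$
We allow central constants. The following theorem is part (i); its proof is the one in \cite{JR}, which is a compact form of the one in \cite{GKP1}.

\begin{theorem}\label{th:dim}
Let $\mathfrak d$ be the largest value of $\dim\overline{\Imm\w_\Sigma}$ for $\Sigma\in G^r$. The tuples $\Sigma$ at which it is attained form a non-empty open set $\mathcal U\subset G^r$. The same holds with $\pi\circ\w_\Sigma$ in place of $\w_\Sigma$.
\end{theorem}

\begin{proof}
Let $e(g,\Sigma)$ be the local dimension at $g$ of the fibre of $\w_\Sigma$ through $g$. This is also the local fibre dimension of the morphism $(g,\Sigma)\mapsto(\w_\Sigma(g),\Sigma)$. By (D), the set $E\subset G^m\times G^r$ on which $e$ is least is open, and
$$
\dim\overline{\Imm\w_\Sigma}=m\dim G-\min_g e(g,\Sigma).
$$
Hence $\mathcal U=\bigcup_{g\in G^m}\{\Sigma\mid(g,\Sigma)\in E\}$, a union of open sets. The argument for $\pi\circ\w_\Sigma$ is identical.
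\end{proof}

\begin{definition}
A tuple $\Sigma$ is called {\it regular} for $w$ if $\dim\overline{\Imm\w_\Sigma}=\mathfrak d$.
\end{definition}

These are exactly the regular tuples of \cite[Definition~1.2]{GKP1}. Part (ii) now follows.

\begin{cor}\label{cor:main}
If $w(x_1,\dots,x_m,1,\dots,1)\ne1$ in $F_m$, then $\w_\Sigma$ is dominant for every regular $\Sigma$. In particular, this applies to $w_1\sigma_1w_2\cdots w_r\sigma_rw_{r+1}$ when $w_1w_2\cdots w_{r+1}\ne1$.
\end{cor}

\begin{proof}
Theorem~\ref{th:borel} says that $\w_{(1,\dots,1)}$ is dominant, so $\mathfrak d=\dim G$.
\end{proof}

\begin{remark}
It is suggested in \cite[Remark~1.5]{GKP1} that under this hypothesis $\w_\Sigma$ is dominant for all $\Sigma$. We do not address that question. For $\SL_2(\mathbb C)$ and the maps $w_1\sigma w_2$, see \cite[Theorem~3.7]{JR}.
\end{remark}

We turn to the case $r=1$, writing $y$ and $\sigma$ for $y_1$ and $\Sigma$. The word may now become trivial at $y=1$. The next statement is proved in \cite[Theorem~1.6]{GKP1} for non-trivial words in which $y$ has exponent sum zero, and is proposed in general in \cite[Remark~1.10]{GKP1}.

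\begin{theorem}\label{th:one}
Suppose that $w\in F_{m+1}$ is not conjugate to $y^k$ for any $k\in\mathbb Z$. Then $\pi\circ\w_\sigma\colon G^m\to T/W$ is dominant for all $\sigma$ in a non-empty open subset of $G$.
\end{theorem}

\begin{proof}
Call $\sigma$ {\it good} if $\pi\circ\w_\sigma$ is dominant. The set of good elements is stable under conjugation, and it is open by Theorem~\ref{th:dim}. So it suffices to find one good element, and then the good elements of $T$ form a dense open subset of $T$.

We use induction on $\ell$, the case $\ell=0$ being trivial. An isogeny takes good elements to good elements, so in types $A_1$ and $A_2$ we may again assume that $G$ is $\SL_2$ or $\SL_3$. Suppose that $G$ has no good element, and let $k$ be the exponent sum of $y$ in $w$.

Write $T=T_iH_i$, where $H_i$ is a subtorus centralizing $G_i$. By induction, there is a dense open set $S\subset T$ such that every $\sigma\in S$ can be written, for each $i$, as $\sigma=\sigma_ih_i$ with $\sigma_i\in T_i$ good for $G_i$ and $h_i\in H_i$. Fix $\sigma\in S$. For $g\in G_i^m$ we have
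$$
w(g,\sigma)=w(g,\sigma_i)\,h_i^k.
$$
As $g$ varies, the semisimple parts of the elements $w(g,\sigma_i)$ run, up to conjugacy in $G_i$, through a dense subset of $T_i$. Therefore $Z_\sigma=\overline{\pi(\Imm\w_\sigma)}$ contains $\pi(T_ih_i^k)=\pi(T_i\sigma^k)$. Since $Z_\sigma$ is irreducible and of dimension less than $\ell$, we get
\begin{equation}\label{eq:cosets}
Z_\sigma=\pi(T_1\sigma^k)=\dots=\pi(T_\ell\sigma^k).
\end{equation}
As before, the cosets $T_i\sigma^k$ are all $W$-conjugate, hence so are the tori $T_i$. By Lemma~\ref{lem:roots}, two cases remain.

\medskip

{\bf Case $\SL_2$.} Here $T_1=\{1\}$, and \eqref{eq:cosets} gives $\tr w(g,\sigma)=\tr\sigma^k$ for all $g\in G^m$ and $\sigma\in S$. The conjugates of $S$ are dense, so this holds for all $\sigma\in G$. Lemma~\ref{lem:2}, applied in $F_{m+1}$, yields $|w|=|k|$. The only word of length $|k|$ with exponent sum $k$ in $y$ is $y^k$. So $w$ is conjugate to $y^k$, contrary to the hypothesis.

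\medskip

{\bf Case $\SL_3$.} Let $\sigma=\diag(s_1,s_2,s_3)\in S$. The coset $T_1\sigma^k$ consists of the elements of $T$ with first entry $s_1^k$, and $T_2\sigma^k$ of those with last entry $s_3^k$. Their conjugacy forces $s_1^k=s_3^k$. As $S$ is dense in $T$, we conclude that $k=0$. By \eqref{eq:cosets}, $w(g,\sigma)$ then has eigenvalue $1$ for all $g\in G^m$ and $\sigma\in S$, and by conjugation and density for all $\sigma\in G$. This contradicts Lemma~\ref{lem:3}, applied to $w\in F_{m+1}$.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{th:one} is necessary when $\ell\ge1$: if $w$ is conjugate to $y^k$, then $\pi\circ\w_\sigma$ is constant for every $\sigma$.
\end{remark}

\end{document}
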